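\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1in,letterpaper]{geometry}

\newcommand{\Perm}{\mathcal{S}}
\newcommand{\RW}{\mathsf{RW}}
\newcommand{\rw}{\mathsf{rw}}
\newcommand{\hw}{\mathsf{hw}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Pattern-positivity from skipped descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cavey, Dennin, and Tenner that the number of reduced words of a permutation has a nonnegative pattern expansion, whose coefficients count essential reduced words. The proof rests on an explicit rule that reads the essential entries of a reduced word from the descents it skips. The same argument proves the positivity for Hecke words that those authors suggested.
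\end{abstract}

\maketitle

\section{Introduction}

Let $\Perm=\bigsqcup_{n\ge 0}S_n$, and for $p,w\in\Perm$ let $[p](w)$ be the number of occurrences of the pattern $p$ in $w$. By an observation of Br\"and\'en and Claesson \cite{BC}, each statistic $\sigma\colon\Perm\to\mathbb{Z}$ has exactly one \emph{pattern expansion} $\sigma=\sum_p\sigma_p\,[p]$. If no coefficient $\sigma_p$ is negative, then $\sigma$ is \emph{pattern-positive}, and every partial sum of the expansion is a lower bound for $\sigma$.

Interest in this property comes from Schubert polynomials. Gao \cite{Gao}, improving a bound of Weigandt \cite{Weigandt}, conjectured that $\mathfrak{S}_w(1,\dots,1)$ is pattern-positive. Partial results appear in \cite{BGGL,Dennin,MT}.

\subsection{Reduced words}

Let $\rw(w)$ be the number of reduced words for $w$. Tenner \cite{Tenner} showed that $\rw(p)\le\rw(w)$ whenever $w$ contains $p$. The main result of Cavey, Dennin, and Tenner \cite{CDT} is that $\rw$ is pattern-positive. They embed the reduced words of each pattern of $w$ into those of $w$ by a lexicographically \emph{minimal lift}, and prove that the images of these maps intersect as the underlying occurrences do. It follows that $\rw_w$ counts the \emph{essential} reduced words for $w$, those that are not lifted from a smaller pattern. We reprove all of this in Theorem~\ref{thm:main}.

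The proof in \cite{CDT}, which is the only earlier one we know, compares different lifts by two inductions along partial reduced words. The first shows that minimal lifts compose. The second matches the greedy constructions of the lifts from $I$, $J$, and $I\cap J$.

We replace both inductions by a formula. Regard a reduced word $x$ as a way of sorting $w$ by swapping descents, and say that a swap \emph{skips} the descents to its left. Let $E(x)$ consist of the entries of each skipped descent, together with the entries of the last swap that skips it. We show that
\[
x\text{ is a minimal lift from }I\quad\Longleftrightarrow\quad E(x)\subseteq I.
\]
The proof concerns one reduced word and one set $I$, and comes down to comparing two prefixes of a word. Since $E(x)$ does not depend on $I$, the intersection property and the formula for the coefficients follow at once. The composition of lifts is not needed, and is recovered afterwards as a corollary.

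Minimal lifts and their greedy description are taken from \cite{CDT}, but no result of that paper is assumed. The idea of attaching to each object a least set on which it differs from all earlier objects is the standard one behind shellings; compare the work of Bj\"orner and Wachs \cite{BW} and Jonsson and Welker \cite{JW} on injective words. Our contribution is the formula for $E(x)$ and the argument it allows.

\subsection{Hecke words}

Let $\hw_k(w)$ be the number of Hecke words for $w$ of length $\ell(w)+k$, so that $\hw_0=\rw$. On the basis of computations, it was suggested in \cite[Section~5]{CDT} that every $\hw_k$ is pattern-positive. A small change in the definition of $E(x)$ proves this (Theorem~\ref{thm:hecke}).

Section~\ref{sec:tools} fixes notation and records two elementary facts about sorting. Section~\ref{sec:positive} treats reduced words and then Hecke words, and Section~\ref{sec:future} lists some questions.

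\section{Essential tools}\label{sec:tools}

A \emph{word} is a finite sequence of distinct integers, such as a permutation in one-line notation. For a word $u$ and a set $I$, let $u|_I$ be the subword formed by the letters in $I$. Thus we specify a pattern occurrence by its values, where \cite{CDT} uses its positions. Our constructions depend only on the relative order of letters, so a word may stand for the permutation with the same relative order. The coefficients of a statistic $\sigma$ are determined recursively by
\begin{equation}\label{eq:expansion}
\sigma(w)=\sum_{I\subseteq[1,n]}\sigma_{w|_I}\qquad(w\in S_n).
\end{equation}

\begin{definition}
A \emph{descent} of a word is a pair of adjacent letters $ab$ with $a>b$, which we identify with the set $\{a,b\}$. A \emph{sorting} of $u$ is a sequence $x=(x_1,\dots,x_\ell)$ in which step $t$ swaps the descent $x_t$ of the current word, starting from $u$ and ending at an increasing word.
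\end{definition}

Step $t$ removes the inversion $x_t$ and affects no other pair, so a sorting lists each inversion of $u$ exactly once. Suppose that step $t$ acts in positions $i_t$ and $i_t+1$. Then $x\mapsto s_{i_\ell}\cdots s_{i_1}$ identifies the sortings of a permutation with its reduced words. We write $\RW(u)$ for the set of sortings of $u$, ordered lexicographically by $(i_1,\dots,i_\ell)$.

A step changes the order of the letters of $I$ only when $x_t\subseteq I$. Keeping just these steps gives a sorting $x|_I$ of $u|_I$, the \emph{restriction} of $x$. The next observation also underlies the proof of \cite[Proposition~4.9]{CDT}.

\begin{lemma}\label{lem:descents}
If every descent of $u$ is contained in $I$, then $u$ and $u|_I$ have the same descents.
\end{lemma}

\begin{proof}
The descents of $u$ survive in $u|_I$. Conversely, if $ab$ is a descent of $u|_I$, then the segment $a\cdots b$ of $u$ contains a descent. The only letters of $I$ in this segment are $a$ and $b$, so that descent is $ab$.
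\end{proof}

\begin{lemma}\label{lem:onto}
Every sorting $y$ of $u|_I$ is the restriction of a sorting of $u$.
\end{lemma}

\begin{proof}
Swap descents not contained in $I$ until none remain. By Lemma~\ref{lem:descents}, the resulting word has the same descents as $u|_I$. If $y$ is empty, this word is increasing. Otherwise swap $y_1$, and repeat with the rest of $y$.
\end{proof}

\begin{definition}[\cite{CDT}]
Let $w\in S_n$ and $I\subseteq[1,n]$. The \emph{minimal lift} $\iota_I(y)$ of $y\in\RW(w|_I)$ is the first sorting of $w$ with restriction $y$. Write $L_I\subseteq\RW(w)$ for the image of the injection $\iota_I$. A sorting of $w$ is \emph{essential} if it lies in no $L_I$ with $I\ne[1,n]$.
\end{definition}

\section{Positive expansions}\label{sec:positive}

Both of our positivity results use the following form of M\"obius inversion.

\begin{lemma}\label{lem:count}
Let $\sigma$ be a statistic and $w\in S_n$. Suppose that sets $E(x)\subseteq[1,n]$, indexed by the elements $x$ of a finite set, satisfy $\sigma(w|_I)=\#\{x: E(x)\subseteq I\}$ for all $I$. Then $\sigma_{w|_I}=\#\{x:E(x)=I\}$ for all $I$.
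\end{lemma}

\begin{proof}
By \eqref{eq:expansion}, we have $\sum_{J\subseteq I}\sigma_{w|_J}=\sum_{J\subseteq I}\#\{x:E(x)=J\}$. Now induct on $|I|$.
\end{proof}

\subsection{A case study: reduced words}

\begin{definition}\label{def:E}
For a sorting $x$, let $P_t$ be the prefix of the current word, just before step $t$, that ends with the left letter of $x_t$. Step $t$ \emph{skips} the descents of $P_t$. Set
\[
E(x)=\bigcup\,\{\,d\cup x_t : t\text{ is the last step that skips }d\,\}.
\]
\end{definition}

A skipped descent is still an inversion, so it is swapped at some later step.

\begin{example}
In the sorting
\[
3\underline{42}1\to32\underline{41}\to3\underline{21}4\to\underline{31}24\to1\underline{32}4\to1234,
\]
the only skipped descent is $32$. It is skipped by the swap of $41$ and then by the swap of $21$, so $E(x)=\{3,2\}\cup\{2,1\}$.
\end{example}

\begin{proposition}\label{prop:key}
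A sorting $x$ of $w$ lies in $L_I$ if and only if $E(x)\subseteq I$.
\end{proposition}

\begin{proof}
A sorting precedes $x$ exactly when it agrees with $x$ before some step $t$ and then swaps a descent $d$ that step $t$ of $x$ skips. By Lemma~\ref{lem:onto}, such a beginning can be completed to a sorting with restriction $x|_I$ if and only if either $d\not\subseteq I$ or $d$ is the next pair due in $x|_I$. Hence $x\in L_I$ is equivalent to the following greedy condition.
\begin{itemize}
\item[$(*)$] If step $t$ skips $d$, then $d\subseteq I$, and $d$ is not the first of $x_t,x_{t+1},\dots$ to be contained in $I$.
\end{itemize}

If $E(x)\subseteq I$, then $(*)$ holds. Indeed, $d\subseteq I$, and the last step that skips $d$ swaps a pair in $I$, no earlier than step $t$ and before $d$ is swapped.

Conversely, assume $(*)$, and let $t$ be the last step that skips $d$. Since $d\subseteq I$, there is a least $s\ge t$ with $x_s\subseteq I$. We must show that $s=t$. By $(*)$ and Lemma~\ref{lem:descents}, every step $r$ skips exactly the descents of $P_r|_I$. The letters of $I$ are in the same order just before steps $t$ and $s$, so $P_t|_I$ and $P_s|_I$ are prefixes of one word, in which $x_s$ is a descent. The prefix $P_s|_I$ ends with the left letter of $x_s$. If $P_t|_I$ were longer, then step $t$ would skip $x_s$, contrary to $(*)$. So the descent $d$ of $P_t|_I$ is also a descent of $P_s|_I$. Thus step $s$ skips $d$, and $s=t$.
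\end{proof}

This gives the theorem of Cavey, Dennin, and Tenner.

\begin{theorem}[{\cite[Theorem~4.10 and Corollary~4.11]{CDT}}]\label{thm:main}
Let $w\in S_n$ and $I,J\subseteq[1,n]$.
\begin{enumerate}
\item[(i)] We have $L_{I\cap J}=L_I\cap L_J$; that is, minimal lifts form an inclusion-exclusion structure.
\item[(ii)] The coefficient $\rw_w$ is the number of essential reduced words for $w$. In particular, $\rw$ is pattern-positive.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key}, both sides of (i) equal $\{x:E(x)\subseteq I\cap J\}$. The proposition also gives $\rw(w|_I)=|L_I|=\#\{x:E(x)\subseteq I\}$. By Lemma~\ref{lem:count}, $\rw_w$ therefore counts the sortings with $E(x)=[1,n]$, and these are the ones lying in no $L_I$ with $I\neq[1,n]$.
\end{proof}

The finer statements in \cite{CDT} follow as well. The essential index set of $x$ is defined there through the entries $a$ with $x\notin L_{[1,n]\setminus\{a\}}$, and by Proposition~\ref{prop:key} these entries form $E(x)$.

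\begin{corollary}
We have $E(\iota_J(y))=E(y)$ for all $y\in\RW(w|_J)$. Consequently, $\iota_J$ maps the essential sortings of $w|_J$ bijectively onto $\{x\in\RW(w):E(x)=J\}$, and minimal lifts are closed under composition.
\end{corollary}

\begin{proof}
Let $x=\iota_J(y)$, so that $E(x)\subseteq J$. By Lemma~\ref{lem:descents} applied to $P_t$, a step $t$ that survives in $y=x|_J$ skips the same descents in $y$ as in $x$. The last step of $x$ to skip any given descent does survive, so $E(x)=E(y)$. The bijection now follows from Proposition~\ref{prop:key}. Finally, if $y$ is the minimal lift of $z\in\RW(w|_I)$ with $I\subseteq J$, then $x|_I=z$ and $E(x)=E(y)\subseteq I$, so $x=\iota_I(z)$.
\end{proof}

\begin{example}
The five sortings of $3421$ are listed below in lexicographic order. A subscript records a descent that is being skipped for the last time.
\[
\begin{array}{lllll|l}
x_1&x_2&x_3&x_4&x_5&E(x)\\ \hline
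42&32&41&31&21&\varnothing\\
42&41_{32}&32&31&21&\{1,2,3,4\}\\
42&41&21_{32}&31&32&\{1,2,3\}\\
21_{42}&41&31&42&32&\{1,2,4\}\\
21_{42}&41&42_{31}&31&32&\{1,2,3,4\}
\end{array}
\]
One sorting comes from the empty pattern, one comes from each occurrence of $321$, and two are essential. This is the decomposition in \cite[Example~4.12]{CDT}, obtained without computing any lift.
\end{example}

\subsection{A case study: Hecke words}

A sequence $(j_1,\dots,j_m)$ is a \emph{Hecke word} for $w\in S_n$ if $w$ results from $12\cdots n$ by putting the letters in positions $j_r$ and $j_r+1$ in decreasing order, for $r=1,\dots,m$ in turn. Run backwards, this process is a \emph{lazy sorting} of $w$: step $t$ selects a descent $x_t$ of the current word and either swaps it or \emph{holds} it in place, and the final word is increasing. Each lazy sorting arises from exactly one Hecke word and makes $\ell(w)$ swaps. So $\hw_k(w)$ counts the lazy sortings of $w$ with $k$ holds.

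Lexicographic order, skipping, and restriction are defined as before, with a restriction remembering which of its steps are holds. A skip of $d$ is \emph{final} if $d$ is not skipped again before it is next selected. Let $E(x)$ be the union of all held pairs and all sets $d\cup x_t$ such that step $t$ makes a final skip of $d$. When there are no holds, this is Definition~\ref{def:E}.

\begin{theorem}\label{thm:hecke}
For every $k\ge0$, the statistic $\hw_k$ is pattern-positive. Its coefficient at $w\in S_n$ is the number of lazy sortings $x$ of $w$ with $k$ holds and $E(x)=[1,n]$.
\end{theorem}

\begin{proof}
Fix $I$, and let $H$ be the set of lazy sortings of $w$ that have $k$ holds, all of pairs in $I$. The construction in Lemma~\ref{lem:onto} lifts any lazy sorting without adding holds: we swap or hold each $y_j$ as $y$ prescribes. So restriction maps $H$ onto the lazy sortings of $w|_I$ with $k$ holds, and $\hw_k(w|_I)$ counts the $x\in H$ that are first in their fibers.

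Within a fiber, the treatment of a selected descent is forced. It is swapped if it is not contained in $I$, and otherwise it is treated as the common restriction prescribes. The first paragraph of the proof of Proposition~\ref{prop:key} therefore applies, and shows that $x\in H$ is first in its fiber if and only if $(*)$ holds.

If $E(x)\subseteq I$ and step $t$ skips $d$, then a final skip of $d$ occurs at or after step $t$ and before the next selection of $d$. Both $d$ and the pair selected at that final skip lie in $I$, so $(*)$ holds. Conversely, assume $(*)$, let step $t$ make a final skip of $d$, and let $s\ge t$ be least with $x_s\subseteq I$. The comparison of $P_t|_I$ with $P_s|_I$ in Proposition~\ref{prop:key} shows, unchanged, that step $s$ skips $d$. None of the steps $t,\dots,s$ selects $d$, so finality forces $s=t$. Hence $d\cup x_t\subseteq I$, and since $x\in H$ we get $E(x)\subseteq I$.

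Any lazy sorting of $w$ with $k$ holds and $E(x)\subseteq I$ lies in $H$. There are thus exactly $\hw_k(w|_I)$ of them, and Lemma~\ref{lem:count} completes the proof.
\end{proof}

\begin{example}
The permutation $321$ has eight lazy sortings with one hold. Three of them skip nothing, and for these $E(x)$ is the held pair. The other five have $E(x)=\{1,2,3\}$. The expansion through size three is $\hw_1=[21]+5[321]+\cdots$.
\end{example}

\section{Further directions}\label{sec:future}

The formula for $E(x)$ turns questions about coefficients into questions about individual sortings. Which $w\in S_n$ admit a sorting with $E(x)=[1,n]$, and so have $\rw_w>0$? Is there a version of Definition~\ref{def:E} for other Coxeter groups, with reflection subgroups in place of patterns?

Our argument does not settle Gao's conjecture. By Lemma~\ref{lem:count}, it would suffice to assign a set of pipes to each reduced pipe dream for $w$ so that, for every $I$, exactly $\mathfrak{S}_{w|_I}(1,\dots,1)$ pipe dreams have their set inside $I$. Is there a notion of skipping that produces such sets?

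\end{document}
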